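\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,array}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}{Question}

\newcommand{\oh}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Lc}{L_{\mathrm{cyc}}}

\begin{document}
\title{Asymptotically optimal point sequencings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A partial Steiner triple system is sequenceable if its points can be ordered so that no proper segment is a union of disjoint blocks. Suppose that a system has $n$ points and at most $k$ pairwise disjoint blocks. Alspach, Kreher and Pastine proved that it is sequenceable when $n\geq 15k-5$, and Blackburn and Etzion reduced this bound to $9k+\oh(k^{2/3})$. We show that $3k+\oh(\log\log k)$ points suffice, which is best possible apart from the additive term. The corresponding result holds for every block size. We deduce that recognising sequenceable partial Steiner triple systems is coNP-hard. We also construct nonsequenceable Steiner triple systems of all large orders $n\equiv 3\bmod 6$, answering a question of Kreher and Stinson.

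A related problem of Blackburn and Etzion asks for the largest $\ell$ such that the points of some Steiner triple system of order $n$ can be ordered cyclically with no block among $\ell$ consecutive points. This number was known to lie between about $0.25n$ and $0.329n$ for infinitely many $n$. For $n\geq 33$ we prove that it equals $\lfloor(5n+19)/18\rfloor$, except that it might be smaller by one when $n\equiv 9,15\bmod 18$.
\end{abstract}

\section{Introduction}

Let $V$ be a set of $n$ \emph{points}, and let $r\geq 3$. A \emph{partial Steiner system} with block size $r$ is a set of $r$-subsets of $V$, called \emph{blocks}, such that any two points lie in at most one block. When $r=3$ we have a partial Steiner triple system (PSTS), and this is a Steiner triple system (STS) if any two points lie in exactly one block. A \emph{sequencing} is a list in which every point appears once. A \emph{segment} is a run of consecutive entries, and a \emph{cyclic segment} is a run that is allowed to continue from the last entry to the first.

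Call a non-empty set of points \emph{partitionable} if it is a union of pairwise disjoint blocks. A system is \emph{sequenceable} if it has a sequencing in which no proper segment is partitionable. In 2018, by analogy with orderings of subsets of abelian groups that avoid zero sums, Alspach asked about the sequenceability of triple systems (see~\cite{KS1}). The study of block-avoiding sequencings grew out of this question.

Kreher and Stinson~\cite{KS1} found a nonsequenceable STS of every order $n\equiv 1\bmod 6$ with $n\geq 13$. In each of their examples, disjoint blocks can cover all points but one. The known positive results concern systems in which disjoint blocks cover far less. Suppose that a PSTS has at most $k$ pairwise disjoint blocks. Alspach, Kreher and Pastine~\cite{AKP} proved that it is sequenceable if $k\leq 3$ or if $n\geq 15k-5$. Blackburn and Etzion~\cite{BE} proved that $n>9k+22k^{2/3}+10$ is enough, and as far as we know this is the best bound to date. They asked whether its leading term can be improved~\cite[Question~7]{BE}, and pointed out that the counting argument behind both bounds cannot go below $9k$.

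Our main result is that $n\geq 3k+\oh(\log\log k)$ is enough. In other words, a nonsequenceable system has disjoint blocks covering all but $\oh(\log\log n)$ of its points, where previously about a third of the points were known to be covered. The new idea is to place in every segment of small or moderate length a point that lies in no block of that segment. Section~\ref{sec:isolated} presents this idea in its simplest form, and shows that a single point lying in no block already makes a system sequenceable. Section~\ref{sec:general} proves the main result, for every block size and for cyclic segments.

Several ingredients of the proof come from earlier work. Our count for long segments refines an observation of Alspach \emph{et al.}~\cite{AKP}, and the way we interlock neighbouring blocks appears in their treatment of small systems. Handling long and short segments by different arguments is due to Blackburn and Etzion~\cite{BE}. Horsley and \'O~Cath\'ain~\cite{HO} used the Lov\'asz local lemma to distribute points among cyclically ordered classes, and we do the same with blocks.

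Section~\ref{sec:non} is about the two problems with which Kreher and Stinson end~\cite{KS1}. The first is to construct a nonsequenceable STS with $n\equiv 3\bmod 6$; we do this for all large such $n$. The second is to characterise the sequenceable systems. For partial systems, we use our main theorem to show that there is no characterisation by efficiently checkable certificates unless $\mathrm{NP}=\mathrm{coNP}$. For complete systems the problem remains open.

In Section~\ref{sec:good} we consider the local version of Alspach's question, introduced in~\cite{KS2}. A sequencing is \emph{$\ell$-good} if no segment of length $\ell$ contains a block, and \emph{cyclic $\ell$-good} if no cyclic segment of length $\ell$ does. The values of $\ell$ that every system achieves are studied in~\cite{BE,EG,HO,SV}. We are concerned with the values that the best systems achieve. Let $L(n)$ be the largest $\ell$ for which some STS of order $n$ has an $\ell$-good sequencing, and define $\Lc(n)$ in the same way for the cyclic case. Stinson and Veitch~\cite{SV} proved that $L(n)\leq (n+2)/3$. Blackburn and Etzion proved that $\Lc(n)\leq 0.329n+\oh(1)$ and that $\Lc(n)\geq (n+3)/4$ infinitely often, and they asked for the correct constant~\cite[Question~5]{BE}. We show that it is $5/18$. Indeed, for $n\geq 33$ we find $\Lc(n)$ exactly in four of the six admissible classes modulo $18$, and to within one in the other two. We also show that $L(n)<10n/33$ for large $n$, so the Stinson--Veitch bound is not asymptotically tight.

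Section~\ref{sec:comments} lists some questions that we leave open.

\section{Systems with an isolated point}
\label{sec:isolated}

We say that a point $v$ of a set $S\subseteq V$ is \emph{isolated in $S$} if there is no block $B$ with $v\in B\subseteq S$. A set with an isolated point is not partitionable.

\begin{theorem}
\label{thm:isolated}
Let $v$ be any point of a partial Steiner system. There is a sequencing in which every partitionable segment contains $v$. In particular, the system is sequenceable if $v$ lies in no block.
\end{theorem}
\begin{proof}
We use induction on $n$, the cases $n\leq 2$ being trivial. Choose two further points $v_1$ and $v_2$, and set $W=V\setminus\{v,v_1,v_2\}$. For $i\in\{1,2\}$, define a graph $F_i$ on $W$ as follows: for each block $B$ with $v_i\in B\subseteq W\cup\{v_i\}$, join one pair of points of $B\setminus\{v_i\}$. Two blocks through $v_i$ have no other common point, so $F_i$ is a matching. A union of two matchings is bipartite, and so $W$ splits into sets $W_1$ and $W_2$ that contain no edge of $F_1\cup F_2$.

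The point $v_i$ is isolated in $V_i=W_i\cup\{v_i\}$. By the inductive hypothesis, applied to the blocks inside $V_i$ and the point $v_i$, we can order $V_i$ so that no segment is partitionable. Now list $V_1$, then $v$, and then $V_2$.
\end{proof}

Thus the nonsequenceable examples of~\cite{KS1} become sequenceable when one new point is added. The next section shows that a few points left uncovered by a largest set of disjoint blocks have the same effect, even if they lie in many blocks.

\section{The general case}
\label{sec:general}

Throughout the paper, logarithms are natural.

\begin{theorem}
\label{thm:main}
For every $r\geq 3$ there is a constant $C_r$ with the following property. Suppose that a partial Steiner system with block size $r$ on $n\geq 3$ points has at most $k$ pairwise disjoint blocks, and that
\begin{equation}
\label{eqn:main}
n\geq rk+C_r\log\log n.
\end{equation}
Then the system has a sequencing in which no cyclic segment is partitionable.
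\end{theorem}

We first record what this gives for triple systems.

\begin{corollary}
\label{cor:main}
Let $f(k)$ be the least integer such that every PSTS with at most $k$ pairwise disjoint blocks and at least $f(k)$ points is sequenceable. Then, for large $k$,
\[
3k-1\leq f(k)\leq 3k+\oh(\log\log k).
\]
\end{corollary}
\begin{proof}
When $r=3$ and $k$ is large, \eqref{eqn:main} holds for all $n\geq 3k+2C_3\log\log k$. For the lower bound, one of $3k+1$ and $3k-2$ is congruent to $1$ modulo $6$, and by~\cite{KS1} there is a nonsequenceable STS of that order.
\end{proof}

Here is an outline of the proof of Theorem~\ref{thm:main}. Let $\cM$ be a largest set of disjoint blocks. A segment cannot be partitionable if it contains many points not covered by $\cM$ but cuts through few blocks of $\cM$, since otherwise $\cM$ could be enlarged. This takes care of long segments, provided that the uncovered points are spread evenly and few blocks of $\cM$ straddle any one position. Shorter segments will contain an isolated point, which we call a guard.

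These two aims conflict, because a guard has to be separated from the rest of its block in $\cM$. If we halved repeatedly, as in Theorem~\ref{thm:isolated}, there would be about $\log n$ scales, each contributing a straddling block. However, a set containing a proportion $p$ of the points can be given on the order of $p^{-1/2}$ guards at once. So we can pass in one step from scale $p$ to scale $p^{3/2}$, and only $\oh(\log\log n)$ scales are needed. Each guard protects a long stretch on its right but only a short stretch on its left, and the rest of its block goes just beyond the short stretch. In this way each scale contributes a bounded number of straddling blocks.

We use the following form of the Lov\'asz local lemma. Suppose that each of finitely many events is determined by some of a family of independent random variables. Suppose also that, for each event, the probabilities of the events sharing a variable with it (itself included) sum to at most $1/4$. Then with positive probability none of the events occurs. This follows from~\cite[Lemma~5.1.1]{AS} by giving each event a weight of twice its probability.

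\begin{proof}[Proof of Theorem~\ref{thm:main}.]
Set $\eta=10^{-7}r^{-6}$, and fix an integer $E$ with $16\cdot 2^{-E/3}\leq\eta/2$. Implied constants may depend on $r$. Taking $C_r$ large in~\eqref{eqn:main} forces $n$ to be large, so we assume that $n$ is sufficiently large in terms of $r$.

Let $\cM$ be a largest set of pairwise disjoint blocks, and let $Y$ be the set of points that it does not cover. Then $|Y|\geq C_r\log\log n$, and $Y$ contains no block. A \emph{unit} is either a block of $\cM$ or a single point of $Y$. The units partition $V$, so there are at least $n/r$ of them. A block is \emph{foreign} if it is not in $\cM$. Note that a foreign block meets each unit in at most one point.

Let $N$ be the power of $2$ with $30\sqrt n\leq N<60\sqrt n$. We will distribute the points among $N$ \emph{bins} indexed by $\bZ_N$, and then list the bins in order. We write $[a,b]$ for the set of bins $\{a,a+1,\ldots,b\}$, reduced modulo $N$.

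\paragraph{Stage~1:} We choose the scales and plan the positions of the guards. Define $e_0=\log_2N$ and $e_{j+1}=\lceil 2e_j/3\rceil$, and let $h$ be the first index with $e_h\leq E$. Since $e_{j+1}-2\leq\frac23(e_j-2)$, we have $e_0>e_1>\cdots>e_h$ and $h=\oh(\log\log n)$. Set $s_j=N/2^{e_j}$. These numbers are powers of $2$, and
\[
1=s_0<s_1<\cdots<s_h\leq N/8,
\]
where the last inequality holds because $e_h>2E/3$.

The \emph{level} of a bin $i$ is the largest $j\leq h-1$ such that $s_j$ divides $i$. For a bin $i$ of level $j$, define
\[
J_i=[i-s_j,\,i+s_{j+1}]\qquad\text{and}\qquad i^*=i-\lceil 3s_j/2\rceil.
\]
Then $[i-1,i+1]\subseteq J_i$ and $i^*\notin J_i$, and $|J_i|\leq 2s_{j+1}$. If $j\geq 1$ then $i^*$ is an odd multiple of $s_j/2$. So the map $i\mapsto i^*$ is injective on the bins of positive level. It is also injective on the bins of level $0$, and hence it is at most two-to-one.

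Let $m=r(6h+4)$. We have $m<s_h$, since $s_h\geq N/2^E$. Place one point of $Y$ in each bin whose residue modulo $s_h$ lies in $\{1,2,\ldots,m\}$, and call these points \emph{markers}. Any $s_h$ consecutive bins contain $m$ markers. The total number of markers is
\[
\mu=2^{e_h}m\leq 2^Em=\oh(\log\log n),
\]
so $Y$ has enough points when $C_r$ is large.

In Stage~2 we will choose distinct units $U_i$ for $i\in\bZ_N$, none of them a marker. One point $g_i\in U_i$, the \emph{guard} of bin $i$, will be placed in bin $i$. The other points of $U_i$, if there are any, will be placed in bin $i^*$. We call the markers and the points of the units $U_i$ \emph{fixed}. The \emph{range} $J(z)$ of a fixed point $z$ is $J_i$ if $z=g_i$; for any other fixed point it consists of the bin of $z$ and the two neighbouring bins. The \emph{weight} of $z$ is $w(z)=|J(z)|/N$.

However the units are chosen, each bin holds at most $1+1+2(r-1)=2r$ fixed points. Moreover, there are at most $2^{e_j}$ bins of level $j$, and $e_0,\ldots,e_{h-1}$ are distinct integers greater than $E$. So
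\[
\sum_{i\in\bZ_N}w(g_i)^2\leq\sum_{j=0}^{h-1}2^{e_j}\bigl(2\cdot 2^{-e_{j+1}}\bigr)^2\leq 4\sum_{j=0}^{h-1}2^{-e_j/3}\leq 16\cdot2^{-E/3}\leq\eta/2.
\]
The squared weights of the other fixed points sum to at most $2rN(3/N)^2\leq\eta/2$. Hence
\begin{equation}
\label{eqn:weights}
\sum_{z\text{ fixed}}w(z)^2\leq\eta.
\end{equation}

\paragraph{Stage~2:} We choose the units $U_i$ greedily, one at a time. During this process, `fixed' refers to the points placed so far, and a unit is \emph{free} if it has not yet been placed. We say that a fixed point $z$ \emph{watches} a different fixed point $z'$ if the bin of $z'$ lies in $J(z)$. So $z$ watches at most $2rNw(z)$ points. The \emph{load} of a free unit $U$ is the sum of $w(z)$ over all ordered pairs $(z,z')$ such that $z$ watches $z'$ and such that $z$ and $z'$ lie in a foreign block meeting~$U$. We maintain two conditions:
\begin{itemize}
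\item[(i)] no foreign block consists of a fixed point and $r-1$ points that it watches;
\item[(ii)] every free unit has load at most $1/36$.
\end{itemize}
At the start only the markers are fixed. Then (i) holds because $Y$ contains no block, and (ii) holds because every load is at most $3\mu^2/N$.

Suppose that we are about to choose $U_i$. A pair $(z,z')$ contributes to the loads of at most $r$ units, so by~\eqref{eqn:weights} the loads sum to at most
\[
r\sum_z 2rNw(z)^2\leq 2r^2\eta N.
\]
Call a free unit \emph{heavy} if its load exceeds $1/72$. There are at most $144r^2\eta N$ heavy units. We say that a pair of distinct points is \emph{dangerous} if it consists of
\begin{itemize}
\item[(a)] a fixed point and a point of a heavy unit, or
\item[(b)] two fixed points whose bins both lie in $J_i$, or both lie in $[i^*-1,i^*+1]$, or
\item[(c)] two fixed points, one of which watches the other.
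\end{itemize}
There are at most $2rN\cdot144r^3\eta N=288r^4\eta N^2$ pairs of type~(a). There are at most $(2r|J_i|)^2+(6r)^2\leq 4r^2\eta N^2+36r^2$ pairs of type~(b). By the Cauchy--Schwarz inequality, the number of pairs of type~(c) is at most
\[
2rN\sum_zw(z)\leq 2rN\sqrt{2rN\eta}=\oh(N^{3/2}).
\]
Each pair lies in at most one block. So the number of points that are fixed, or that lie in a block containing a dangerous pair, is at most
\[
292r^5\eta N^2+\oh(N^{3/2})\leq 0.11\,n/r+\oh(n^{3/4})<n/r.
\]
Some unit contains none of these points. We take this unit as $U_i$, and take any of its points as $g_i$.

We check that (i) still holds. A block violating (i) would contain exactly one newly fixed point $u$, together with $r-1\geq 2$ points that were fixed before. If $u$ watches the other points, then the block contains a pair of type~(b). If one of the earlier points watches the others, then the block contains a pair of type~(c). In both cases we contradict the choice of $U_i$.

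Now consider (ii). The load of a free unit $U$ can grow only through a foreign block that contains a point of $U_i$, a point of $U$ and a previously fixed point. If $U$ is heavy there is no such block, because of the pairs of type~(a). In general there are at most $r^2$ such blocks. Each gives at most $2r$ new ordered pairs, and each pair contributes at most $\sqrt\eta$. So a load that was at most $1/72$ grows by at most $2r^3\sqrt\eta<1/72$. Thus (ii) still holds, and the greedy algorithm succeeds.

\paragraph{Stage~3:} We place each remaining free unit, as a whole, in a bin. We claim that this can be done so that
\begin{itemize}
\item[(A)] no foreign block through a fixed point $z$ lies within the bins of $J(z)$, and
\item[(B)] no foreign block lies within two consecutive bins.
\end{itemize}
Choose the bins of the free units independently and uniformly at random. We define three kinds of bad event.

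Let $z$ be a fixed point of a foreign block $B$. The pair $(z,B)$ can violate~(A) only if $z$ watches all the other fixed points of $B$, so suppose that it does. By~(i), some point of $B$ is not fixed. If there is exactly one such point, the bad event for $(z,B)$ is that this point lands in $J(z)$. This event, of the first kind, has probability $w(z)$. If there are at least two such points, we select two of them, and the bad event is that both land in $J(z)$. The two points lie in different units, so this event, of the second kind, has probability $w(z)^2$.

For each foreign block with no fixed point, select three of its points. The bad event, of the third kind, is that the second and third points both land within distance one of the bin of the first. Its probability is $9/N^2$.

If no bad event occurs then (A) holds, and (B) holds for blocks with no fixed point. For the remaining blocks (B) follows from~(A), since every range $J(z)$ contains the bin of $z$ and both of its neighbours.

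Fix a free unit $U$, and consider the bad events that involve its bin. For an event $(z,B)$ of the first kind, $B$ contains a second fixed point $z'$. The pair $(z,z')$ determines $B$ and contributes $w(z)$ to the load of $U$. So by~(ii) these events have total probability at most $1/36$. Each fixed point lies in at most $r$ blocks meeting $U$, so by~\eqref{eqn:weights} the events of the second kind have total probability at most $r\eta$. At most $r(n-1)/(r-1)\leq 2n$ blocks meet $U$, so the events of the third kind have total probability at most $18n/N^2\leq 1/50$. These three bounds sum to less than $1/12$. Every bad event involves at most three units, so the local lemma applies, and the claim follows.

\paragraph{Stage~4:} We order the points inside each bin. Call the blocks of $\cM$ that were placed in Stage~3 \emph{ordinary}. Let $B_1,\ldots,B_q$ be the ordinary blocks in bin~$i$. List the points of $B_1$, then those of $B_2$, and so on up to $B_q$; then list $g_i$; and then list the other points of the bin. Now exchange the last point of each block $B_j$ with the point following it. These exchanges involve disjoint pairs of positions. (For example, $aaa\,bbb\,ccc\,g$ becomes $aababcbcgc$.)

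The \emph{span} of $B_j$ is the shortest segment of the bin that contains $B_j$. It runs from position $\max\{1,(j-1)r\}$ to position $jr+1$. So we have:
\begin{itemize}
\item[(C)] the span of $B_j$ contains a point of $B_{j+1}$ if $j<q$, and contains $g_i$ if $j=q$;
\item[(D)] every point lies in at most two spans.
\end{itemize}
Listing the bins $0,1,\ldots,N-1$ in turn gives our sequencing.

\medskip

Suppose, for a contradiction, that a cyclic segment $S$ is partitionable. Suppose that $S$ starts in bin $a$ and crosses $t+1$ boundaries between bins, where $t\geq -1$. Then $S$ ends in bin $b=a+t+1$, and contains the whole of each of the bins $a+1,\ldots,a+t$. There are three cases.

First suppose that $t\leq 0$, so that $S$ lies within two consecutive bins. By~(B), $S$ contains no foreign block. It contains no block $U_i$, because $i^*\notin[i-1,i+1]$. So $S$ is a union of ordinary blocks. Take a bin $i$ that meets $S$, and let $B_j$ be the last of its ordinary blocks that lies in $S$. Then $S$ contains the span of $B_j$. By~(C), $S$ contains either $g_i$, which lies in no ordinary block, or a point of $B_{j+1}$ and hence all of $B_{j+1}$. Both are impossible.

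Next suppose that $1\leq t<s_h$. Choose $j$ with $s_j\leq t<s_{j+1}$, and let $i$ be the multiple of $s_j$ in $[a+1,a+s_j]$. Then $g_i\in S$. Since the level of $i$ is at least $j$,
\[
[a,b]\subseteq[i-s_j,\,i+s_{j+1}]\subseteq J_i.
\]
By~(A), no foreign block through $g_i$ lies in $S$. If $U_i$ is a block then it does not lie in $S$ either, since $i^*\notin J_i$. So $g_i$ is isolated in $S$, a contradiction.

Finally suppose that $t\geq s_h$, so that $S$ contains at least $m$ markers. Let $u$ be the number of blocks of $\cM$ inside $S$, and let $v$ be the number that are \emph{cut} by $S$, meaning that they meet both $S$ and its complement. We bound $v$ using the fact that a cyclic segment meeting both $S$ and its complement must contain the first or the last point of $S$. By~(D), at most four ordinary blocks are cut. If $U_i$ is cut then $[i^*,i]$ contains $a$ or $b$. If $i$ has level $j$ and $a\in[i^*,i]$, then $i$ is one of the at most three multiples of $s_j$ in $[a,a+\lceil 3s_j/2\rceil]$; the same holds for $b$. Hence $v\leq 6h+4$.

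Remove from $\cM$ the $u+v$ blocks that meet $S$, and add $|S|/r$ blocks that partition $S$. The resulting blocks are pairwise disjoint, so the choice of $\cM$ gives $|S|\leq r(u+v)$. On the other hand, the markers lie in no block of $\cM$, and so $|S|\geq ru+v+m$. Therefore
\[
m\leq(r-1)v<r(6h+4)=m.
\]
This contradiction completes the proof.
\end{proof}

\section{Nonsequenceable triple systems}
\label{sec:non}

Call a PSTS \emph{critical} if deleting any one point leaves a partitionable set. A critical system is not sequenceable, since we may delete the first point of any sequencing. Kreher and Stinson~\cite[Section~2]{KS1} give critical Steiner triple systems of orders $13$ and $19$.

As in their recursive construction, the union of two critical systems with exactly one common point $z$ is critical: when a point is deleted from one system, we partition what remains of that system, and partition the other system with $z$ removed. We may therefore join copies of the two small systems in a chain, with no point in more than two copies. For every $u\equiv1\bmod 6$ with $u\geq 13$, this gives a critical system $\Gamma(u)$ of order $u$ in which each point shares a block with at most $36$ others.

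\subsection{A construction}

We need two results on graphs. Sauer and Spencer~\cite{SS} proved that two graphs on $u$ vertices, with maximum degrees $\Delta_1$ and $\Delta_2$, can be placed edge-disjointly on the same vertex set when $2\Delta_1\Delta_2<u$. Barber, K\"uhn, Lo and Osthus~\cite{BKLO} proved that there is an $\varepsilon>0$ such that, for large $n$, a graph on $n$ vertices with minimum degree at least $(1-\varepsilon)n$ decomposes into triangles whenever its degrees are even and its number of edges is divisible by~$3$.

\begin{theorem}
\label{thm:non}
For all sufficiently large $n\equiv 3\bmod 6$ there is a nonsequenceable STS of order $n$. For all sufficiently large $n\equiv 2\bmod 6$ there is a nonsequenceable PSTS of order $n$.
\end{theorem}
\begin{proof}
Let $n\equiv j\bmod 6$, where $j\in\{2,3\}$. Write $n=n_1+\cdots+n_j$ with $n_i\equiv 1\bmod 6$ and $n_i\geq n/4$ for all $i$. In a uniformly random partition of $V$ into parts of these sizes, a given $j$-set meets every part with probability at least $j!/4^j>1/11$. Since $\binom nj e^{-3\log n}<1$, there is a list of $\lceil 33\log n\rceil$ such partitions with the property that every $j$-set meets all the parts of at least one of them.

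Take each part of each partition in turn. On a part of size $n_i$, place a copy of $\Gamma(n_i)$ whose blocks contain no previously covered pair of points. The graph of covered pairs always has maximum degree $\oh(\log n)$, so this is possible by the Sauer--Spencer theorem. The result is a PSTS. Given a $j$-set $T$, choose a partition in which $T$ has one point in each part. The systems on these parts are critical, so $V\setminus T$ is partitionable. Thus the last $n-j$ points of every sequencing form a partitionable segment.

This property survives the addition of blocks. When $j=3$, the graph of uncovered pairs has even degrees, a number of edges divisible by $3$, and minimum degree $n-\oh(\log n)$. So it decomposes into triangles, and these complete our system to an STS.
\end{proof}

In the notation of Corollary~\ref{cor:main}, the second statement shows that $f(k)\geq 3k+3$ for all large even $k$.

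\subsection{Recognising sequenceable systems}

\begin{theorem}
\label{thm:hard}
The problem of deciding whether a given PSTS is sequenceable is coNP-hard.
\end{theorem}
\begin{proof}
It is NP-complete to decide whether the point set of a given PSTS $H$ is partitionable~\cite{LT}. We construct, in polynomial time, a PSTS that is nonsequenceable exactly when the point set of $H$ is partitionable. We may assume that the order $u$ of $H$ is large.

Take $u$ disjoint copies of $H$, and let $X$ be the set of all their points. Take four further disjoint systems $\Gamma_1,\ldots,\Gamma_4$, each critical and of order between $u^2+4$ and $u^2+9$. Choose injections $\phi_1\colon X\to\Gamma_1$ and $\phi_2\colon X\to\Gamma_2$, and points $a_1\in\Gamma_3$ and $a_2\in\Gamma_4$. Add the blocks
\[
\{a_1,x,\phi_1(x)\}\quad\text{and}\quad\{a_2,x,\phi_2(x)\}\qquad\text{for }x\in X.
\]
Also add four pairwise disjoint blocks $T_1,\ldots,T_4$, disjoint from those just displayed, such that $T_i$ has one point in each $\Gamma_j$ with $j\neq i$. We obtain a PSTS on $n=\oh(u^2)$ points.

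Suppose that the point set of $H$ is partitionable, and fix a partition $\mathcal P$ of $X$ into blocks. We claim that our system is critical. If a point of $\Gamma_i$ is deleted, we use $T_i$ and the blocks of $\mathcal P$. If a point $x\in X$ is deleted, and $\{x,y,z\}\in\mathcal P$, we use $\{a_1,y,\phi_1(y)\}$, $\{a_2,z,\phi_2(z)\}$ and the other blocks of $\mathcal P$. In either case, what remains is the four systems $\Gamma_j$ with one point removed from each, and this is partitionable. So our system is not sequenceable.

Now suppose that the point set of $H$ is not partitionable. In any set of disjoint blocks, at most two blocks meet both $X$ and its complement, since every such block contains $a_1$ or $a_2$. So at least $u-2$ copies of $H$ contain an uncovered point. As $u-2\geq C_3\log\log n$, our system is sequenceable by Theorem~\ref{thm:main}.
\end{proof}

\section{Optimal $\ell$-good sequencings}
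\label{sec:good}

This section proves the following theorem, by combining a construction (Theorem~\ref{thm:construction}) with an upper bound (Theorem~\ref{thm:upper}).

\begin{theorem}
\label{thm:cyclic}
Let $n\geq 33$. If $n\equiv1\bmod 6$ or $n\equiv 3\bmod 18$, then
\[
\Lc(n)=\left\lfloor\frac{5n+19}{18}\right\rfloor.
\]
If $n\equiv 9,15\bmod 18$, then $\Lc(n)$ is either this number or one less.
\end{theorem}

\subsection{A construction}

We use the existence of Skolem and Rosa sequences and their hooked versions~\cite{Skolem,OKeefe,Rosa}, in the following form. Let $s\geq 2$. Let $T$ consist either of $2s$ consecutive integers, or of $2s+1$ consecutive integers with the middle one removed. Then, after increasing the largest element of $T$ by one if necessary, we can partition $T$ into pairs $\{b_i,b_i+i\}$ for $1\leq i\leq s$.

Blackburn and Etzion~\cite{BE} obtain all of their base blocks from such a sequence. We use one for only a third of the base blocks.

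\begin{theorem}
\label{thm:construction}
Let $s\geq 2$, and let $n$ and $\ell$ be given by a row of Table~\ref{tab:pairs}. Then some STS of order $n$ has a cyclic $\ell$-good sequencing.
\end{theorem}

\begin{table}[ht]
\centering
\footnotesize
$\begin{array}{c|c|c|c|c}
n&\text{first run}&\text{second run}&\text{extra pair}&\ell\\\hline
18s-3&R(2s,3s-1,s)&R(3s-2,3s+2,s-2)&(3s,5s-2)&5s-1\\
18s+1&R(2s,3s+1,s)&R(3s-1,3s+2,s-1)&(3s,5s)&5s+1\\
18s+3&R(2s,3s+1,s)&R(3s,3s+2,s)&\text{none}&5s+1\\
18s+7&R(2s+1,3s+2,s+1)&R(3s+1,3s+3,s)&\text{none}&5s+3\\
18s+9&R(2s+1,3s+1,s+1)&R(3s,3s+4,s-1)&(3s+2,7s+3)&5s+2\\
18s+13&R(2s+1,3s+3,s+1)&R(3s+1,3s+4,s)&(3s+2,7s+5)&5s+4
\end{array}$
\caption{Pairs defining base blocks, where $R(a,b,q)$ denotes the set of pairs $(a-i,b+2i)$ with $0\leq i<q$.}
\label{tab:pairs}
\end{table}

\begin{proof}
The point set is $\bZ_n$, and we set $D=(n-1)/2$. A pair $(a,b)$ defines the base block $\{0,a,a+b\}$, with differences $a$, $b$ and $a+b$. We identify a difference $d$ with $n-d$, so that all differences lie in $\{1,\ldots,D\}$. The differences of the run $R(a,b,q)$ are
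\[
a-q+1,\ldots,a;\qquad b,b+2,\ldots,b+2q-2;\qquad a+b,\ldots,a+b+q-1.
\]

Take the base blocks from the appropriate row of the table. If $3$ divides $n$, also take $\{0,n/3,2n/3\}$, whose distinct translates cover once each pair with difference $n/3$. Substituting the entries of the table, we find that no difference is repeated. The unused differences are $1,\ldots,s$ and the elements of $T$, where
\[
T=\begin{cases}
\{D-2s+1,\ldots,D\}&\text{if there is no extra pair,}\\
\{D-2s,\ldots,D\}\setminus\{D-s\}&\text{otherwise.}
\end{cases}
\]
(For example, in the last row the two runs use $s+1,\ldots,3s+1$ and $3s+3,\ldots,7s+4$, and the extra pair uses $3s+2$, $7s+5$ and $8s+6=D-s$.)

Partition $T$ into pairs $\{b_i,b_i+i\}$ as above. Replacing $D$ by $D+1$ does no harm, since these are the same difference. Add the base blocks defined by the pairs $(i,b_i)$. Every difference is now used exactly once, so the translates of the base blocks form an STS.

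Consider the sequencing $0,1,\ldots,n-1$. Three points divide the cycle into three arcs, and they lie in a cyclic segment of length $\ell$ exactly when one of the arcs has length greater than $n-\ell$. For a block arising from a pair $(a,b)$, the arcs have lengths $a$, $b$ and $n-a-b$. All of our pairs satisfy $a,b\leq D\leq n-\ell$ and $a+b\geq\ell$. Any other block has three arcs of length $n/3$. So the sequencing is cyclic $\ell$-good.
\end{proof}

The table covers all $n\geq 33$ with $n\equiv1,3\bmod 6$. Its value of $\ell$ is $\lfloor(5n+19)/18\rfloor$, except in the first and fifth rows, where it is one less. This proves the lower bounds in Theorem~\ref{thm:cyclic}.

\subsection{Upper bounds}

The bounds in~\cite{BE,SV} count the pairs of points that are far apart in the sequencing. We also take account of how far apart they are, and use the triangle inequality.

\begin{theorem}
\label{thm:upper}
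If an STS of order $n\geq 21$ has a cyclic $\ell$-good sequencing, then $\ell\leq(5n+19)/18$.
\end{theorem}
\begin{proof}
Suppose not. By reducing $\ell$ we may assume that $\ell=\lfloor(5n+19)/18\rfloor+1$, and then $3(\ell-1)<n$ since $n>19$. Measure the distance between two points the shorter way round the cycle, so each distance from $1$ to $(n-1)/2$ occurs for exactly $n$ pairs. Call a pair \emph{short} if its distance is at most $\ell-1$, and \emph{long} otherwise.

The three distances in a block either sum to $n$, or one is the sum of the other two. So no block has three short pairs: the first possibility contradicts $3(\ell-1)<n$, and the second puts the block in a cyclic segment of length $\ell$. Call a block \emph{tight} if it has two short pairs, and let the number of tight blocks be $pn$. Counting short pairs gives $(\ell-1)n\leq n(n-1)/6+pn$, and so
\begin{equation}
\label{eqn:p}
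p\geq\ell-1-\frac{n-1}{6}>0.
\end{equation}

Give a pair at distance $d$ the \emph{cost} $|d-\ell+\frac12|$. The costs lie in $\{\frac12,\frac32,\frac52,\ldots\}$, and each value is taken by at most $n$ short pairs and at most $n$ long pairs. Hence any $xn$ distinct short pairs have total cost at least
\[
n\int_0^x\bigl(\lfloor y\rfloor+\tfrac12\bigr)\,dy\geq\tfrac12nx^2,
\]
and the same is true of long pairs. The tight blocks contain $2pn$ short pairs and $pn$ long pairs, all distinct. So these pairs have total cost at least $\frac12n(4p^2+p^2)$.

On the other hand, suppose that a tight block has short distances $a$ and $b$ and long distance $c$. Since $c\leq a+b$, the total cost of its pairs is
\[
(\ell-\tfrac12-a)+(\ell-\tfrac12-b)+(c-\ell+\tfrac12)\leq\ell-\tfrac12.
\]
Thus $\frac52np^2\leq pn(\ell-\frac12)$, which gives $5p\leq 2\ell-1$. Together with~\eqref{eqn:p}, this implies that $3\ell\leq 4+5(n-1)/6$. So $\ell\leq(5n+19)/18$, a contradiction.
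\end{proof}

This completes the proof of Theorem~\ref{thm:cyclic}. Theorem~\ref{thm:upper} also shows that no STS of order $21$ has a cyclic $7$-good sequencing, a case left open by the computations of Erskine and Griggs~\cite{EG}.

A weighted form of the same argument applies in the non-cyclic case.

\begin{theorem}
\label{thm:noncyclic}
We have $L(n)<10n/33$ for all sufficiently large $n\equiv1,3\bmod 6$.
\end{theorem}
\begin{proof}
Suppose that an STS of order $n$ has an $\ell$-good sequencing with $\ell=\lceil10n/33\rceil$. Define
\[
\psi(x)=\begin{cases}
\max\{0,x-\frac14\}-\frac23&\text{for }0\leq x<1,\\[2pt]
\max\{0,\frac32-x\}+\frac13&\text{for }x\geq1,
\end{cases}
\]
and assign the value $\psi(d/\ell)$ to a pair of points whose positions differ by $d$. The pairs in a block have values $\psi(a)$, $\psi(b)$ and $\psi(a+b)$, where $a+b\geq 1$. If $a\geq1$ or $b\geq1$, these values sum to at least $-\frac23+\frac13+\frac13=0$. Otherwise they sum to at least
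\[
(a-\tfrac{11}{12})+(b-\tfrac{11}{12})+(\tfrac{11}{6}-a-b)=0.
\]
Summing over all blocks, we find that $\sum_{d=1}^{n-1}(n-d)\psi(d/\ell)\geq0$.

Set $\nu=33/10$. As $n\to\infty$, this sum divided by $\ell^2$ tends to
\[
\int_0^\nu(\nu-x)\psi(x)\,dx=\frac{\nu^2}{6}-\Bigl(\nu-\frac12\Bigr)+\frac9{32}\Bigl(\nu-\frac34\Bigr)+\frac18\Bigl(\nu-\frac76\Bigr)=-\frac{11}{9600}.
\]
So no such sequencing exists when $n$ is large.
\end{proof}

\section{Comments}
\label{sec:comments}

Corollary~\ref{cor:main} determines $f(k)$ up to an additive term $\oh(\log\log k)$. We have not shown that an unbounded term is necessary.
\begin{question}
Is $f(k)-3k$ bounded? Does every nonsequenceable PSTS of order $n$ have $\lfloor n/3\rfloor$ pairwise disjoint blocks?
\end{question}
\noindent
A positive answer to the second part would give $f(k)\leq 3k+3$, which Theorem~\ref{thm:non} shows to be sharp for large even $k$. Our additive term counts the scales at which guards are used. To remove it, one would probably have to work with more than one largest set of disjoint blocks.

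The reduction in Theorem~\ref{thm:hard} depends on systems in which disjoint blocks must leave many points uncovered, so it says nothing about complete systems.
\begin{question}
Can sequenceable Steiner triple systems be recognised in polynomial time?
\end{question}

Finally, two gaps remain in Section~\ref{sec:good}.
\begin{question}
Is $\Lc(n)=\lfloor(5n+19)/18\rfloor$ when $n\equiv 9,15\bmod 18$?
\end{question}
\noindent
The computations in~\cite{EG} show that this holds for $n=9$ and $n=15$.
\begin{question}
Where in the interval $[5/18,10/33]$ does $\limsup L(n)/n$ lie?
\end{question}
\noindent
This is what remains of~\cite[Question~4]{BE}, for which the known interval was $[1/4,1/3]$.

\end{document}
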